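\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\CA}{\mathrm{C}}
\newcommand{\OC}{\mathrm{OC}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[$\ell^2$-homology of automorphism groups of free products]{Free splittings and the $\ell^2$-homology of automorphism groups of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F28; Secondary 20E06, 20E08, 20J05, 57M07}

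\begin{abstract}
Let $W_n$ be the free product of $n\geq 3$ groups of order two. The group $\Out(W_n)$ has virtual cohomological dimension $n-2$. Gaboriau, Guerch and Horbez proved that its $\ell^2$-Betti numbers vanish up to degree $\lfloor n/2\rfloor-1$, and they asked whether this persists up to degree $n-3$.

We show that it does. The same holds for any free product of $n$ non-trivial finite groups. Moreover, along every Farber sequence and in every degree, the normalized Betti numbers over any field converge to the $\ell^2$-Betti numbers, and the torsion in the homology grows subexponentially.

Finally, we allow infinite factors. We obtain a vanishing range for arbitrary finitely generated factors. If each factor is abelian or has finite centre, and has finite-dimensional $\ell^2$-homology in at most one degree, we give a product formula for all $\ell^2$-Betti numbers of the group of conjugating outer automorphisms.
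\end{abstract}

\maketitle

\section{Introduction}

\subsection{ }
Let $G=G_1*\dots*G_n$ be a free product of non-trivial finitely generated groups. An automorphism of $G$ is called \emph{conjugating} if its restriction to each $G_i$ is conjugation by some element of $G$. These automorphisms form a group $\CA(G)$, and we put $\OC(G)=\CA(G)/\Inn(G)$. Suppose that the factors are freely indecomposable and not infinite cyclic. Then, by the theorem of Kurosh, $\OC(G)$ is normal in $\Out(G)$, and
\begin{equation}\label{index}
[\Out(G):\OC(G)]=|\Omega|\cdot\prod_{i=1}^n|\Out(G_i)|,
\end{equation}
where $\Omega$ is the group of permutations of the factors which respect their isomorphism types.

The group $\OC(G)$ acts cocompactly on a contractible complex of dimension $n-2$, see \cite{MM}, \cite{GL}. If the factors are finite, the action is proper. It then determines the alternating sum of the $\ell^2$-Betti numbers $b_j^{(2)}(\Out(G))$, but it does not give the individual terms.

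The basic example is the free Coxeter group $W_n=\Z/2*\dots*\Z/2$. Gaboriau, Guerch and Horbez \cite{GGH} proved that $\Out(W_n)$ has the cheap $\alpha$-rebuilding property of Ab\'ert, Bergeron, Fraczyk and Gaboriau \cite{ABFG} for $\alpha=\lfloor n/2\rfloor-1$. It follows that, up to this degree, the $\ell^2$-Betti numbers vanish, as do the growth of homology over any field and the growth of torsion. They also showed, by the method of \cite{GN}, that $b^{(2)}_{n-2}(\Out(W_n))>0$. In \cite[Question 4]{GGH} they ask whether all the $\ell^2$-Betti numbers up to degree $n-3$ vanish. The purpose of this paper is to answer this question and to treat the corresponding problem for other factors.

\subsection{ }
For finite factors we obtain the following result.

\begin{theorem}\label{A}
Let $G$ be the free product of non-trivial finite groups $G_1,\dots,G_n$, $n\geq 3$, and put
\[
\beta=n-1-\sum_{i}\frac1{|G_i|},\qquad c=|\Omega|\cdot\prod_i|\Aut(G_i)|.
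\]
Let $(\Gamma,d)$ be either $(\Out(G),n-2)$ or $(\Aut(G),n-1)$.
\begin{enumerate}
\item We have $b_j^{(2)}(\Gamma)=0$ for $j\neq d$, and $b_d^{(2)}(\Gamma)=\beta^d/c$.
\item The group $\Gamma$ has the cheap $\alpha$-rebuilding property if and only if $\alpha<d$.
\item For every Farber sequence $(\Gamma_k)$ in $\Gamma$, every field $\F$ and every $j\geq0$,
\[
\lim_{k\to\infty}\frac{\dim_\F H_j(\Gamma_k;\F)}{[\Gamma:\Gamma_k]}=b_j^{(2)}(\Gamma),\qquad
\lim_{k\to\infty}\frac{\log|H_j(\Gamma_k;\Z)_{\rm tors}|}{[\Gamma:\Gamma_k]}=0.
\]
\end{enumerate}
\end{theorem}

In particular, the question has a positive answer. The only non-zero $\ell^2$-Betti number of $\Out(W_n)$ is
\begin{equation}\label{Wn}
b^{(2)}_{n-2}(\Out(W_n))=\frac{(n-2)^{n-2}}{2^{n-2}\,n!}.
\end{equation}
The vanishing in low degrees holds for all finitely generated factors.

\begin{theorem}\label{B}
Let $G$ be the free product of $n\geq2$ non-trivial finitely generated groups $G_i$, and let $m$ be the number of indices $i$ for which $\Inn(G_i)$ is infinite. Then $b_j^{(2)}(\OC(G))=0$ for $j<n-2+m$. If the $G_i$ are freely indecomposable and not infinite cyclic, the same holds for $\Out(G)$.
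\end{theorem}

With infinite factors the $\ell^2$-homology may occur in many degrees. To describe it, we write $P_B(t)=\sum_j b_j^{(2)}(B)\,t^j$ for a group $B$.

\begin{theorem}\label{C}
Let $G$ be the free product of $n\geq2$ non-trivial finitely generated groups $G_i$. Suppose that each $G_i$ is abelian or has finite centre, and that it has at most one non-zero $\ell^2$-Betti number, which is finite. Then
\begin{equation}\label{product}
P_{\OC(G)}(t)=P_G(t)^{\,n-2}\cdot\prod_{i=1}^nP_{\Inn(G_i)}(t).
\end{equation}
\end{theorem}

This applies to any mixture of finite groups, abelian groups, free groups and lattices in semi-simple linear Lie groups.

The proofs use the complex of all free splittings of $G$ relative to the factors. To keep the cell stabilizers within one class of groups, we replace $\OC(G)$ by a family $M_s(G)$ of groups with $s$ marked points (Section \ref{splittings}). The stabilizers are then direct products of such groups, so we need vanishing ranges which add up under direct products. In Section \ref{ranges} we define a stable form of the rebuilding property for which this is the case. The induction is carried out in Section \ref{induction}. Theorem \ref{C} is proved in Section \ref{computation}, and Theorem \ref{A} in Section \ref{growth}. Section \ref{earlier} discusses earlier work and the limits of the method.

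\specialsection*{Notation and conventions}

(1) Groups are countable, and $\ad(g)$ is the automorphism $x\mapsto gxg^{-1}$. A \emph{$B$-complex} is a CW-complex with a cellular action of the group $B$ in which the stabilizer $B_\sigma$ of a cell $\sigma$ fixes $\sigma$ pointwise. It is \emph{of finite type} if it has finitely many orbits of cells in each dimension. A sequence of finite index subgroups $B_k\subset B$ is a \emph{Farber sequence} if, for each $b\neq1$, the proportion of points of $B/B_k$ fixed by $b$ tends to $0$.

(2) For $\ell^2$-Betti numbers we refer to \cite{CG} and \cite[Chapters 6 and 7]{Lu}. One has $b_0^{(2)}(B)=1/|B|$, where $1/\infty=0$, and $P_{B\times B'}=P_BP_{B'}$. Passing to a subgroup of finite index $k$, or to the quotient by a normal subgroup of finite order $k$, multiplies $P_B$ by $k$. If $B$ has infinite centre, then $P_B=0$. For a free product of $n\geq2$ non-trivial groups,
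\begin{equation}\label{PG}
P_G(t)=(n-1)t+\sum_i\Bigl(P_{G_i}(t)-\frac{1+t}{|G_i|}\Bigr).
\end{equation}

The $\ell^2$-Betti numbers of a chain complex $C_*$ of $\Z B$-modules are the von Neumann dimensions of $\mathrm{Tor}^{\Z B}_*(\cN B,C_*)$. They are invariant under induction to a larger group, and they satisfy the K\"unneth formula for external tensor products. For a $B$-complex, or a pair of such, they are computed by the equivariant spectral sequence \cite[VII.7]{Br}. Its term $E^1_{pq}$ has dimension $\sum_\sigma b_q^{(2)}(B_\sigma)$, the sum being taken over the orbits of $p$-cells.

(3) We identify a poset with its geometric realization, and use two results of Quillen \cite[1.3, 1.6]{Q}. An order preserving self-map $f$ with $f(x)\leq x$ for all $x$ is homotopic to the identity. An order preserving map $f:P\to Q$ is a homotopy equivalence if all the posets $f^{-1}(Q_{\geq q})$ are contractible.

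\section{Free splittings and their stabilizers}\label{splittings}

In this section we introduce the groups $M_s(G)$ and the complex on which they act. We determine the stabilizers and prove that the complex is contractible. Throughout, $G$ is the free product of non-trivial finitely generated groups $G_i$, $i\in I$, with $n=|I|$. We admit $n=0$ and $n=1$. All notions depend only on the conjugacy classes of the factors.

\subsection{Automorphism groups with marked points}
Let $X$ be a free $G$-set with $s$ orbits, $0\leq s<\infty$. Consider the group of pairs $(\phi,f)$, where $\phi\in\CA(G)$ and $f$ is a bijection of $X$ which preserves each orbit and satisfies $f(gx)=\phi(g)f(x)$. The pairs $(\ad(g),\,x\mapsto gx)$ form a normal subgroup. We denote the quotient by $M(G,X)$, or by $M_s(G)$. Thus $M_0(G)=\OC(G)$ and $M_1(G)=\CA(G)$. Groups of this kind occur in \cite{Le} and \cite{GL}; they are analogous to the groups $\Gamma_{n,s}$ of Hatcher \cite{Ha}.

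If $G$ is trivial or finite, so is $M_s(G)$. If $n=1$ and $s\geq1$, each class contains a pair with $\phi=1$. Hence
\begin{equation}\label{onefactor}
M_s(G)\cong G^s/Z(G),
\end{equation}
with the centre $Z(G)$ embedded diagonally.

If $n\geq2$, the centre of $G$ is trivial, and we identify $G$ with $\Inn(G)$. Choose orbit representatives $x_1,\dots,x_s$, write $f(x_k)=a_kx_k$, and put $q_k=\ad(a_k)^{-1}\phi$. For $s\geq1$ this gives an isomorphism
\begin{equation}\label{fibre}
M_s(G)\cong\{(q_1,\dots,q_s)\in\CA(G)^s\mid q_1\equiv\dots\equiv q_s \bmod G\}.
\end{equation}
For every $s\geq0$ there is therefore an exact sequence
\begin{equation}\label{birman}
1\longrightarrow G^s\longrightarrow M_s(G)\longrightarrow \OC(G)\longrightarrow1.
\end{equation}

\subsection{Trees}
By a \emph{$G$-tree} we mean a simplicial tree with a cocompact action of $G$ in which no element $g\neq1$ stabilizes an edge. Such an element fixes at most one vertex. Trees are taken up to equivariant isomorphism. We write $T\geq T'$ if $T'$ arises from $T$ by collapsing an invariant set of edges.

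\begin{definition}
A \emph{marked Grushko tree} for $(G,X)$ is a $G$-tree $R$ together with an equivariant map $p$ from $X$ to the vertex set of $R$, subject to two conditions:
\begin{itemize}
\item the non-trivial vertex stabilizers are exactly the conjugates of the $G_i$;
\item at a vertex $v$ with trivial stabilizer, the valence and $|p^{-1}(v)|$ add up to at least $3$.
\end{itemize}
These objects form a poset $K(G,X)$ under collapse. For $n\geq2$ we put $K(G)=K(G,\emptyset)$, and call its elements \emph{Grushko trees}.
\end{definition}

The poset $K(G)$ is the spine of the outer space of the free product. \emph{It is contractible}, by Guirardel and Levitt \cite[Corollary 4.4]{GL}; see also \cite{MM}.

Let $n\geq2$. A \emph{splitting} is a collapse of a Grushko tree which is not a point; Grushko trees themselves are included. Let $T$ be a splitting. Since $G$ is generated by elements with a fixed point, $G\backslash T$ is a finite tree. It lifts to a subtree $D\subset T$, and $G$ is the free product of the stabilizers $G_v$, $v\in D$.

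We attach the \emph{label} $i$ to the image in $G\backslash T$ of the vertex fixed by $G_i$. Then $G_v$ is a free product of conjugates of the $G_i$ whose label lies at $v$, and we always regard it with this decomposition. Let $r_v$ be the valence of $v$ in $G\backslash T$. An unlabelled vertex has $r_v\geq3$, and
\begin{equation}\label{valence}
\sum_v(r_v-2)=-2.
\end{equation}

In a Grushko tree the labels lie at distinct vertices. Every finite tree with $n$ distinct labelled vertices, whose other vertices have valence at least $3$, occurs as a quotient. Two Grushko trees with the same labelled quotient differ by an element of $\CA(G)$, as one sees by comparing the two decompositions of $G$ given by subtrees $D$. The group $\CA(G)$ preserves labelled quotients, and it has finitely many orbits of splittings.

In a splitting or a marked Grushko tree, call a vertex \emph{special} if it is marked or has non-trivial stabilizer. Every other vertex is the median of three special ones. Hence equivariant isomorphisms and collapse maps are unique when they exist. In particular, if $\phi\in\CA(G)$ preserves a splitting $T$, there is a unique $\phi$-equivariant automorphism $\phi_T$ of $T$. It induces the identity on $G\backslash T$, because all leaves of $G\backslash T$ are labelled.

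\subsection{Stabilizers}
For $X=\emptyset$ the next statement is well known, see \cite{BJ}, \cite{Le}. We include the proof since we need marked points.

\begin{lemma}\label{stab}
Let $T$ be a splitting, and let $p$ be an equivariant map from $X$ to the vertex set of $T$. For $v\in D$, let $X_v$ be the free $G_v$-set consisting of $p^{-1}(v)$ and the edges of $T$ at $v$. Then the stabilizer of $(T,p)$ in $M(G,X)$ is isomorphic to $\prod_{v\in D}M(G_v,X_v)$.
\end{lemma}

\begin{proof}
The stabilizer consists of the classes of pairs $(\phi,f)$ such that $\phi$ preserves $T$ and $\phi_T\circ p=p\circ f$. Given $v\in D$, such a class has a representative with $\phi_T(v)=v$, unique up to $G_v$. This representative acts on $G_v$ and on $X_v$, and it preserves the $G_v$-orbits in $X_v$. The automorphism of $G_v$ is conjugating. Indeed, an element of $G$ which conjugates a non-trivial subgroup of $G_v$ into $G_v$ fixes $v$. We obtain a homomorphism from the stabilizer to the product.

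Suppose that a class has trivial image. Choose $v\in D$ and a representative which is the identity on $G_v$ and $X_v$. If $e=[v,w]$ is an edge of $D$, then $\phi_T$ fixes $e$ and $w$. By assumption, the action on $G_w$ and $X_w$ is that of some $h\in G_w$. Since $he=e$, we have $h=1$. Continuing through $D$, we find that $\phi$ and $f$ are the identity.

For surjectivity, let $(\phi_v,f_v)$ be given at one vertex $v$. For each edge $e$ of $D$ at $v$, write $f_v(e)=a_ee$ with $a_e\in G_v$. Let $(\phi,f)$ be $(\phi_v,f_v)$ on $G_v$ and $p^{-1}(v)$. If $e$ separates $w\in D$ from $v$, let $(\phi,f)$ be given by the action of $a_e$ on $G_w$ and $p^{-1}(w)$. This defines $\phi\in\CA(G)$ and, by equivariance, $f$. The formulas $\phi_T(gv)=\phi(g)v$ and $\phi_T(gw)=\phi(g)a_ew$ show that the pair stabilizes $(T,p)$. Its image is the given element at $v$, and it is trivial at the other vertices.
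\end{proof}

\subsection{The complex of splittings}
Let $n\geq2$. An edge of $G\backslash T$ is determined by the partition of the labels which it induces. Hence different sets of edges give different collapses of $T$. The splittings thus form the face poset of a regular cell complex $\cS(G)$. A splitting with $V$ orbits of vertices corresponds to a simplex of dimension $V-2$. This is a cocompact $\OC(G)$-complex. For free groups, the counterpart of the following statement is due to Hatcher \cite{Ha}.

\begin{proposition}\label{contractible}
The poset $K(G,X)$ is contractible, provided that $|X|\geq3$ when $G$ is trivial. For $n\geq2$ the complex $\cS(G)$ is contractible.
\end{proposition}

\begin{proof}
If $n\leq1$, the tree consisting of one point is a least element of $K(G,X)$.

Let $n\geq2$. Collapsing all edges outside the minimal invariant subtree is an order preserving, decreasing retraction of $K(G,X)$ onto the subposet $K'$ of minimal marked trees. Let $\pi:K'\to K(G)$ forget the marking and erase the vertices of valence two with trivial stabilizer. Fix $R\in K(G)$. If $\pi(y)\geq R$, collapse in $y$ all pieces of the edges which are collapsed by $\pi(y)\to R$. This is an order preserving, decreasing retraction of $\pi^{-1}(K(G)_{\geq R})$ onto $\pi^{-1}(R)$.

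An element of $\pi^{-1}(R)$ is specified by the vertices or open edges of $R$ containing $p(x_1),\dots,p(x_s)$, and by the weak order in which these points appear along each edge of $G\backslash R$. Hence $\pi^{-1}(R)$ is the face poset of a subdivision of the cube complex $R^s$ into products of simplices. It is contractible. Therefore $K(G,X)\simeq K'\simeq K(G)$, which proves the first assertion.

Now let $T$ be a splitting. A Grushko tree which collapses onto $T$ amounts to the following data for each $v\in D$: the $G_v$-tree lying over $v$, and the points at which the edges of $T$ are attached to it. Thus
\begin{equation}\label{refine}
\{R\in K(G)\mid R\geq T\}\cong\prod_{v\in D}K(G_v,X_v),
\end{equation}
where $X_v$ is the set of edges at $v$. This poset is contractible by the first assertion. Hence the inclusion of $K(G)$ in the poset of splittings is a homotopy equivalence.
\end{proof}

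By construction, the bijection \eqref{refine} is equivariant with respect to the isomorphism of Lemma \ref{stab}.

\section{Vanishing ranges}\label{ranges}

We attach to a group two numbers which measure a range of vanishing, and we show that they obey the same four rules. The induction in the next section can then be carried out for both at once. An axiomatic treatment of arguments based on cell stabilizers is given in \cite{LLMSU}. The rule which matters most here is the one for direct products.

\subsection{Cheap rebuilding}
We do not need the definition \cite[Definition 10.6]{ABFG} of the cheap $\alpha$-rebuilding property. We use only the following results \cite[Corollary 10.13, Theorems 10.9 and 10.20]{ABFG}, in the form recorded in \cite[Section 2.1]{GGH}.

\begin{theorem}\label{abfg}
Let $B$ be a residually finite group, and let $\alpha\geq0$ be an integer.
\begin{enumerate}
\item The group $\Z$ has the cheap $\alpha$-rebuilding property. A subgroup of finite index in $B$ has this property if and only if $B$ does.
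\item Suppose that there is an $(\alpha-1)$-connected $B$-complex with cocompact $\alpha$-skeleton, in which the stabilizer of each cell of dimension $j\leq\alpha$ has the cheap $(\alpha-j)$-rebuilding property. Then $B$ has the cheap $\alpha$-rebuilding property.
\item Suppose that $B$ is of type $F_{\alpha+1}$ and has the cheap $\alpha$-rebuilding property. Then, for every Farber sequence $(B_k)$, every field $\F$ and every $j\leq\alpha$, both $\dim_\F H_j(B_k;\F)$ and $\log|H_j(B_k;\Z)_{\rm tors}|$ are $o([B:B_k])$.
\end{enumerate}
\end{theorem}

Let $\cC$ be the class of residually finite groups of type $F_\infty$. For an integer $a\geq0$, we say that $A\in\cC$ \emph{has $R(a)$} if it has the cheap $\alpha$-rebuilding property for all $0\leq\alpha<a$. The condition $R(0)$ is empty.

If $A$ has $R(a)$ and $B\in\cC$, then $A\times B$ has $R(a)$. To see this, apply Theorem \ref{abfg}(2) to the action of $A\times B$ on a free contractible $B$-complex of finite type.

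\subsection{The two ranges}

\begin{definition}
For any group $B$, put $\nu_2(B)=\inf\{j\mid b_j^{(2)}(B)\neq0\}$. For $B\in\cC$, let $\nu_R(B)$ be the supremum of the integers $b\geq0$ with the following property: whenever $A\in\cC$ has $R(a)$, the product $A\times B$ has $R(a+b)$.
\end{definition}

Both numbers lie in $\{0,1,\dots,\infty\}$. Taking $A$ trivial, we see that $\nu_R(B)\geq b$ implies that $B$ has $R(b)$.

\begin{lemma}\label{rules}
Let $\nu=\nu_2$, or let $\nu=\nu_R$ and assume that all groups named below lie in $\cC$.
\begin{enumerate}
\item If $B'\subset B$ has finite index, then $\nu(B')=\nu(B)$.
\item $\nu(B\times B')\geq\nu(B)+\nu(B')$.
\item If there is a contractible $B$-complex of finite type with $\dim\sigma+\nu(B_\sigma)\geq b$ for all cells $\sigma$, then $\nu(B)\geq b$.
\item If $B$ has an element of infinite order, then $\nu(B)\geq1$.
\end{enumerate}
For $\nu_2$, assertion (3) holds without the hypothesis of finite type.
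\end{lemma}

\begin{proof}
For $\nu_2$ all assertions follow from the facts recalled in the conventions.

Let $\nu=\nu_R$. Assertion (1) follows from Theorem \ref{abfg}(1). For (2), apply the definition first to $A$ and $B$, and then to $A\times B$ and $B'$.

For (3), let $A$ have $R(a)$, and let $\alpha<a+b$. The group $A\times B$ acts on the given complex through $B$. A cell $\sigma$ of dimension $j\leq\alpha$ has stabilizer $A\times B_\sigma$. This group has the cheap $(\alpha-j)$-rebuilding property, since $\alpha-j<a+\nu(B_\sigma)$. So Theorem \ref{abfg}(2) applies.

For (4), note first that $\nu(\Z)=\infty$. Indeed, $A\times\Z$ acts with stabilizers $\Z$ on a free contractible $A$-complex of finite type. Now let $z\in B$ have infinite order. Choose a $K(B,1)$ with finite skeleta and a single vertex, in which $z$ is represented by an edge. The preimage of this closed edge in the universal cover is a disjoint union of lines. Collapse each line to a point. The result is a contractible $B$-complex of finite type whose vertices have infinite cyclic stabilizers and whose other cells have trivial stabilizers. Now apply (3).
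\end{proof}

\section{The range of vanishing for the groups $M_s(G)$}\label{induction}

This section contains the main step. We work in either of two settings:
\begin{itemize}
\item[(L)] the factors are finitely generated, and $\nu=\nu_2$;
\item[(R)] the factors are finite, and $\nu=\nu_R$.
\end{itemize}

\subsection{Finiteness properties}
In setting (R) we must check that the groups which occur lie in $\cC$. For $n\leq1$ the groups $M_s(G)$ are finite, so let $n\geq2$.

The group $\OC(G)$ acts cocompactly on $K(G)$, with finite stabilizers by Lemma \ref{stab}. Hence it is of type $F_\infty$, and by \eqref{birman} so is $M_s(G)$. The group $\Aut(G)$ is residually finite \cite{Ba}. By \eqref{fibre}, so is $M_s(G)$ for $s\geq1$. The subgroup of $\CA(G)$ which fixes one given factor pointwise maps onto $\OC(G)$ with finite kernel, so $\OC(G)$ is residually finite as well.

Every other group used below is a subgroup of some $M_s(G)$. It is obtained from $G$ and the groups $M_r(G_v)$ by forming extensions and passing to subgroups of finite index. It therefore lies in $\cC$.

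\subsection{The induction}

\begin{theorem}\label{main}
Assume that $G$ is infinite, and let $m$ be the number of $i\in I$ for which $\Inn(G_i)$ is infinite. In both settings, for all $s\geq0$,
\[
\nu(M_s(G))\geq n+m+s-2.
\]
\end{theorem}

\begin{proof}
We use induction on $n$, for all $s$ simultaneously.

The case $n=1$ occurs only in setting (L). The assertion is empty for $s=0$. For $s\geq1$ we use \eqref{onefactor}. If $Z(G)$ is finite, then $\nu(M_s(G))=\nu(G^s)\geq s$. If $Z(G)$ is infinite, then $M_1(G)=\Inn(G)$ has $\nu\geq m$, while $M_s(G)$ has infinite centre for $s\geq2$. This proves the case $n=1$.

Let $n\geq2$. The group $M_s(G)$ acts on $\cS(G)$ through $\OC(G)$. Let $T$ be a splitting with $V$ orbits of vertices, and let $\Lambda$ be its stabilizer in $M_s(G)$. For $v\in D$, let $n_v$ and $m_v$ be the numbers $n$ and $m$ of the free product $G_v$, and put $\delta_v=n_v+m_v-1$. Then $\sum_v\delta_v=n+m-V$, and the cell of $T$ has dimension $V-2$. By Proposition \ref{contractible} and Lemma \ref{rules}(3), it suffices to prove
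\begin{equation}\label{goal}
\nu(\Lambda)\geq s+\sum_{v\in D}\delta_v.
\end{equation}

If $G_v$ is finite, then $n_v\leq1$ and $m_v=0$, so $\delta_v\leq0$. If $G_v$ is infinite, the induction hypothesis applies to it. Indeed, all leaves of $G\backslash T$ are labelled, so $n_v<n$. Since $r_v\geq1$, we obtain
\begin{equation}\label{vertex}
\nu(M_{r_v+l}(G_v))\geq\delta_v+l\qquad\text{for $G_v$ infinite and $l\geq0$}.
\end{equation}

\emph{First case: all the groups $G_v$ are finite.} By Lemma \ref{stab} and \eqref{birman}, $\Lambda$ contains $G^s$ with finite index. Since $G$ has elements of infinite order, Lemma \ref{rules} gives $\nu(\Lambda)\geq s$. This implies \eqref{goal}.

\emph{Second case: some $G_v$ is infinite.} If $s=0$, then \eqref{goal} follows from Lemma \ref{stab}, Lemma \ref{rules}(2) and \eqref{vertex}. Let $s\geq1$. The stabilizer $Q$ of $T$ in $\CA(G)$ acts on $T$ by $\phi\mapsto\phi_T$, extending the action of $G$. By \eqref{fibre}, $\Lambda$ is a subgroup of $Q^s$, and it acts on $T^s$.

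Call a vertex of $T$ \emph{large} if its stabilizer in $G$ is infinite, and \emph{small} otherwise. A marked point on an edge adds one to the dimension of a cell of $T^s$. A marked point at a large vertex adds one to the bound \eqref{vertex}. A marked point at a small vertex adds nothing, so we now remove the small vertices.

Let $G'$ be the kernel of the natural map from $G$ to the direct product of those factors $G_i$ which are finite. It has finite index in $G$ and is invariant under $\CA(G)$. It meets the stabilizer of each small vertex trivially. The group $Q$ acts on the finite connected graph $Y=G'\backslash T$. Let $Q'\supset G'$ be the kernel of this action.

Choose a spanning forest of $Y$ in which each component contains exactly one large vertex, and orient its edges towards that vertex. Its preimage $\mathcal F\subset T$ is invariant under $Q'$. The edges at a small vertex of $T$ map bijectively onto the edges at its image in $Y$. Hence each small vertex has exactly one outgoing edge in $\mathcal F$, and a large vertex has none. Following outgoing edges leads from any vertex to a large one, and both ends of an edge of $\mathcal F$ lead to the same large vertex. Thus each component of $\mathcal F$ contains exactly one large vertex.

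Collapse the components of $\mathcal F$. We obtain a tree $\overline T$ with an action of $Q'$. As $Q'$-sets, its vertices are the large vertices of $T$, and its edges are the edges of $T$ outside $\mathcal F$.

The group $\Lambda'=\Lambda\cap(Q')^s$ has finite index in $\Lambda$ and contains $(G')^s$. So $\overline T{}^s$ is a contractible cocompact $\Lambda'$-complex. Consider a cell $\sigma$ of dimension $j$. It is given by $j$ edges and $s-j$ large vertices of $T$. Let $l_v$ be the number of these vertices which lie in the orbit of $v\in D$. The group $\Lambda'_\sigma$ has finite index in the stabilizer of the same $s$-tuple in $\Lambda$.

The group $G$ acts freely on the edges of $T$, and $Q$ preserves their orbits. Hence each class in $Q/G$ has exactly one representative fixing a given edge. Forgetting the $j$ coordinates which are edges therefore does not change the isomorphism type of the stabilizer in $\Lambda$. By Lemma \ref{stab}, this stabilizer is
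\[
\prod_{v\in D}M_{r_v+l_v}(G_v).
\]
Lemma \ref{rules}(1), (2) and \eqref{vertex} now give
\[
\nu(\Lambda'_\sigma)\geq\sum_{v\ \mathrm{large}}(\delta_v+l_v)\geq s-j+\sum_{v\in D}\delta_v.
\]
By Lemma \ref{rules}(3) and (1), this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is Theorem \ref{main} in setting (L) with $s=0$. For the second, let $\Out(G)$ act on a free contractible complex of the quotient $\Out(G)/\OC(G)$. All stabilizers equal $\OC(G)$, so Lemma \ref{rules}(3) applies.
\end{proof}

\section{Computation of the $\ell^2$-Betti numbers}\label{computation}

In this section we prove Theorem \ref{C}, whose hypotheses we assume. Put $\Gamma=\OC(G)$. Let $d_i$ be the degree of the non-zero $\ell^2$-Betti number of $G_i$; if there is none, put $d_i=1$. Put $e_i=0$ if $\Inn(G_i)$ is finite, and $e_i=d_i$ otherwise. Then there are real numbers $x_i$, $y_i$ with
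\[
P_{G_i}(t)=x_i(-t)^{d_i},\qquad P_{\Inn(G_i)}(t)=y_i(-t)^{e_i}.
\]
Since $G_i$ is abelian or has finite centre, \eqref{onefactor} gives
\begin{equation}\label{PM}
P_{M_r(G_i)}(t)=P_{G_i}(t)^{r-1}P_{\Inn(G_i)}(t)\qquad(r\geq1).
\end{equation}
We distinguish case (I), in which all $d_i\leq1$, and case (II), in which some $d_i\geq2$. The second case will be reduced to the first.

\subsection{Cubes and the Euler characteristic}
Let $T$ be a Grushko tree. A set $F$ of edges of $G\backslash T$ is \emph{admissible} if no path in $F$ joins two different labelled vertices. Equivalently, the collapse $T/F$ is a Grushko tree. The interval $[T/F,T]$ in $K(G)$ is then a cube of dimension $|F|$, which we denote by $(T,F)$. These cubes make $K(G)$ a $\Gamma$-complex. The faces of codimension one of $(T,F)$ are
\[
(T,F-\{e\})\quad\text{and}\quad(T/e,F-\{e\}),\qquad e\in F.
\]

Let $r_i$ be the valence of the vertex of $G\backslash T$ labelled $i$. By Lemma \ref{stab}, the stabilizer of $(T,F)$ is $\prod_iM_{r_i}(G_i)$. The number $|F|$ is at most the number of unlabelled vertices, so \eqref{valence} gives
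\begin{equation}\label{dimension}
|F|+\sum_i(r_i-1)\leq n-2.
\end{equation}
We define a symmetric polynomial by summing over the orbits of cubes:
\[
\Phi_n(z_1,\dots,z_n)=\sum_{(T,F)}(-1)^{|F|}\prod_iz_i^{\,r_i-1}.
\]
The next identity is a form of the Euler characteristic computation of Jensen, McCammond and Meier \cite{JMM}, who work with hypertrees. We give a short proof.

\begin{lemma}\label{euler}
For $n\geq2$ we have $\Phi_n(z_1,\dots,z_n)=(z_1+\dots+z_n-n+1)^{n-2}$.
\end{lemma}

\begin{proof}
The sum runs over finite labelled trees with an admissible set of edges. Clearly $\Phi_2=1$. Let $n\geq3$, and set $z_n=1$.

Consider the terms in which the vertex $n$ is a leaf whose edge lies in $F$. Contracting this edge matches them bijectively with the terms in which $n$ is not a leaf, and it reverses the sign. So only the terms in which $n$ is a leaf, with its edge outside $F$, remain.

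Such a tree is obtained from a unique tree $\tau$ with $n-1$ labels by attaching the leaf at a vertex or at the midpoint of an edge. We compare its contribution with that of $\tau$. Attaching at the vertex $i$ multiplies it by $z_i$, and attaching at an unlabelled vertex leaves it unchanged. Attaching at the midpoint of an edge $e$ multiplies it by $-1$. Indeed, the choice $e\in F$ is replaced by the choice of both halves of $e$, which changes the sign. The choice $e\notin F$ is replaced by the choice of at most one half, which has total weight $1-2=-1$.

If $\tau$ has $u$ unlabelled vertices, it has $n-2+u$ edges. Hence
\[
\Phi_n(z_1,\dots,z_{n-1},1)=(z_1+\dots+z_{n-1}-n+2)\,\Phi_{n-1}(z_1,\dots,z_{n-1}).
\]
By induction and symmetry, the difference of the two sides in the lemma is divisible by $\prod_{i=1}^n(z_i-1)$. By \eqref{dimension} its degree is at most $n-2$, so it is zero.
\end{proof}

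\subsection{The case (I)}
Here $\sum_ie_i=m$. By \eqref{PM}, the $\ell^2$-Betti numbers of the stabilizer of $(T,F)$ vanish above degree $m+\sum_i(r_i-1)$. The equivariant spectral sequence and \eqref{dimension} then show that $b_j^{(2)}(\Gamma)=0$ for $j>n-2+m$. By Theorem \ref{B}, only the degree $n-2+m$ remains.

The same spectral sequence gives $P_\Gamma(-1)=\Phi_n(x_1,\dots,x_n)\prod_iy_i$. By Lemma \ref{euler},
\[
P_\Gamma(t)=(-t)^{n-2+m}\Bigl(\sum_ix_i-n+1\Bigr)^{n-2}\prod_iy_i.
\]
Formula \eqref{PG} reads $P_G(t)=-t\,(\sum_ix_i-n+1)$ in this case. So we have proved \eqref{product}.

\subsection{A filtration by valences}\label{filtration}
Let $J\subset I$ be a non-empty subset, and fix positive integers $c_j$, $j\in J$. The \emph{weight} of a Grushko tree is
\[
w(T)=\sum_{j\in J}c_j(r_j-1).
\]
A \emph{$J$-vertex} is a vertex with a label in $J$, and a \emph{$J$-edge} is an edge at a $J$-vertex. Let $T^J$ be the splitting obtained from $T$ by collapsing all edges which are not $J$-edges. It determines $w(T)$.

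Let $e$ belong to an admissible set. If $e$ is not a $J$-edge, then $(T/e)^J=T^J$. If $e$ is a $J$-edge, its other end is unlabelled and has valence at least $3$, so $w(T/e)>w(T)$. Hence the cubes $(T,F)$ with $w(T)\geq w$ form a subcomplex $K_w$. Moreover,
\begin{equation}\label{graded}
C_*(K_w,K_{w+1})=\bigoplus_S B_S,
\end{equation}
where $S$ runs through the splittings of the form $T^J$ with $w(T)=w$, and $B_S$ is spanned by the cubes $(T,F)$ with $T^J=S$.

Fix $S$, and let $v$ run through the vertices of $G\backslash S$ which are not $J$-vertices. By \eqref{refine}, a tree $T$ with $T^J=S$ is the same as a family of marked Grushko trees $R_v\in K(G_v,X_v)$. Regard the orbits of $X_v$ as legs attached to $G_v\backslash R_v$, with distinct labels at their free ends.

An edge joining two $J$-vertices lies in no admissible set. A shortest path in $F$ between different labelled vertices has no $J$-vertex in its interior. So an admissible set $F$ is the same as a family of admissible sets $F_v$ of edges and legs of $G_v\backslash R_v$. Let $B(G_v,X_v)$ be the chain complex spanned by the pairs $(R_v,F_v)$, whose differential is the cubical one with the terms that collapse a leg omitted. Then
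\begin{equation}\label{tensor}
B_S\cong\bigotimes_vB(G_v,X_v).
\end{equation}
The stabilizer of $S$ is $\prod_{j\in J}M_{r_j}(G_j)\times\prod_vM(G_v,X_v)$. Its first factor acts trivially on \eqref{tensor}, and the second acts factor by factor. The essential point is that the complex $B(G_v,X_v)$ does not depend on the groups $G_j$, $j\in J$.

\begin{lemma}\label{block}
Let $H$ be a free product of $k\geq0$ groups as in case (I), of which $\mu$ have an infinite group of inner automorphisms. Let $X$ be a free $H$-set with $s\geq1$ orbits, where $s\geq3$ if $k=0$. Then the $\ell^2$-Betti numbers of the complex $B(H,X)$ of $M(H,X)$-modules vanish outside degree $k+\mu+s-2$.
\end{lemma}

\begin{proof}
Apply the construction above to the free product $H^+$ of the factors of $H$ and of $s$ copies of $\Z$. Let $J$ index these copies, and take $c_j=1$.

The stabilizer of each cube in $K_1$ has a direct factor $M_r(\Z)=\Z^{r-1}$ with $r\geq2$. So all $\ell^2$-Betti numbers of $C_*(K_1)$ vanish, and those of $C_*(K_0,K_1)$ are the ones of $\OC(H^+)$.

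In weight $0$ all $J$-vertices are leaves. The splittings $S$ of weight $0$ therefore form a single orbit, that of the star with central group $H$. Hence $C_*(K_0,K_1)$ is induced from $B(H,X)$. Since $H^+$ falls under case (I), the assertion follows.
\end{proof}

\subsection{The case (II)}
We apply Section \ref{filtration} with $J=\{j\mid d_j\geq2\}$ and $c_j=d_j-1$. For $j\in J$ the group $G_j$ is infinite with finite centre, so $e_j=d_j$. Put $N=n-2+\sum_ie_i$.

By \eqref{PM}, \eqref{tensor}, Lemma \ref{block} and the K\"unneth formula, the $\ell^2$-Betti numbers of $B_S$ vanish outside the degree
\[
\sum_{j\in J}r_jd_j+\sum_v(n_v+m_v+r_v-2).
\]
Here $\sum_v(n_v+m_v)=n-|J|+\sum_{i\notin J}e_i$. By \eqref{valence} we also have $\sum_v(r_v-2)=-2-\sum_{j\in J}(r_j-2)$. The degree is therefore
\[
N+\sum_{j\in J}(d_j-1)(r_j-1)=N+w.
\]

Thus the $\ell^2$-Betti numbers of the pair $(K_w,K_{w+1})$ vanish outside degree $N+w$. By descending induction on $w$, those of $K_{w+1}$ vanish in degrees at most $N+w$. The connecting homomorphism lowers the degree, so its image has dimension zero. Hence $P_\Gamma$ is the sum of the contributions of the pairs $(K_w,K_{w+1})$.

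Each contribution is determined by the Euler characteristic of the pair. This is $\prod_iy_i$ times the sum of the terms of weight $w$ in $\Phi_n(x_1,\dots,x_n)$. Consequently
\[
P_\Gamma(t)=(-t)^N\,\Phi_n(z_1,\dots,z_n)\prod_iy_i,
\]
where $z_i=x_i$ for $i\notin J$, and $z_j=x_j(-t)^{d_j-1}$ for $j\in J$. By \eqref{PG} we have $P_G(t)=-t\,(\sum_iz_i-n+1)$. Lemma \ref{euler} now yields \eqref{product}. This completes the proof of Theorem \ref{C}. \qed

\begin{example}
Let $\pi$ be the fundamental group of a closed hyperbolic manifold of dimension $2d\geq4$, and put $h=|\chi(\pi)|$. Then $P_\pi(t)=ht^d$, and $\Out(\pi)$ is finite. If $G$ is the free product of $n\geq2$ copies of $\pi$, then
\[
P_{\Out(G)}(t)=\frac{h^n\,t^{dn}\bigl((n-1)t+nh\,t^d\bigr)^{n-2}}{n!\,|\Out(\pi)|^n}.
\]
So $\Out(G)$ has exactly $n-1$ non-zero $\ell^2$-Betti numbers.
\end{example}

\section{Homology growth - the case of finite factors}\label{growth}

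We now prove Theorem \ref{A}. The degrees below $d$ are covered by Theorem \ref{main}. For the other degrees we use a proper action on a complex of dimension $d$.

\begin{proof}[Proof of Theorem \ref{A}]
Put $s=0$ if $\Gamma=\Out(G)$, and $s=1$ if $\Gamma=\Aut(G)$. Then $d=n+s-2$, and $M_s(G)$ has finite index in $\Gamma$. In particular $\Gamma\in\cC$. Theorem \ref{main} gives
\begin{equation}\label{both}
\nu_2(\Gamma)\geq d,\qquad \nu_R(\Gamma)\geq d.
\end{equation}

The group $\Gamma$ acts on $K=K(G,X)$, where $X=\emptyset$ or $X=G$ respectively. This complex is contractible by Proposition \ref{contractible}. The action is cocompact and has finite stabilizers. A marked Grushko tree has at most $n+s-2$ orbits of vertices with trivial stabilizer, and every proper collapse lowers this number. Hence $\dim K\leq d$. Since $\Gamma$ is residually finite, a subgroup of finite index acts freely on $K$. So $\Gamma$ is virtually torsion-free, and
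\[
\chi(\Gamma)=\sum_{\sigma}\frac{(-1)^{\dim\sigma}}{|\Gamma_\sigma|}=P_\Gamma(-1),
\]
where $\sigma$ runs through the orbits of simplices.

(1) By \eqref{both} and the bound on $\dim K$, only $b_d^{(2)}(\Gamma)$ can be non-zero, and it equals $(-1)^d\chi(\Gamma)$. For $\Out(G)$ its value follows from Theorem \ref{C} and \eqref{index}, since $P_G(t)=\beta t$. For $\Aut(G)$ we use $\chi(\Aut(G))=\chi(G)\chi(\Out(G))$, see \cite[IX.7]{Br}.

(3) Put $N_k=[\Gamma:\Gamma_k]$. For $j<d$ both assertions follow from \eqref{both} and Theorem \ref{abfg}(3). For the other degrees consider, with $A=\F$ or $A=\Z$, the spectral sequence
\[
E^1_{pq}=\bigoplus_{\dim\sigma=p}H_q(\Gamma_\sigma;A[\Gamma/\Gamma_k])\Longrightarrow H_{p+q}(\Gamma_k;A).
\]
By the Farber condition, all but $o(N_k)$ points of $\Gamma/\Gamma_k$ lie in free orbits of the finite group $\Gamma_\sigma$.

Take $A=\F$. Then $\dim E^1_{pq}=o(N_k)$ for each $q>0$, and therefore
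\[
\dim H_j(\Gamma_k;\F)=\dim E^2_{j0}+o(N_k).
\]
For $j>d$ we have $E^2_{j0}=0$, which settles these degrees. Furthermore,
\[
\sum_{j=0}^d(-1)^j\dim E^2_{j0}=\sum_{j=0}^d(-1)^j\dim E^1_{j0}=N_k\,\chi(\Gamma)+o(N_k).
\]
On the left the terms with $j<d$ are $o(N_k)$. This settles the degree $d$.

Take $A=\Z$. For $q>0$ the group $E^1_{pq}$ is finite, with $\log|E^1_{pq}|=o(N_k)$. For $j\geq d$ the group $E^\infty_{j0}$ is a subgroup of the free abelian group $E^1_{j0}$. Hence the torsion subgroup of $H_j(\Gamma_k;\Z)$ has order at most $\prod_{q>0}|E^1_{j-q,q}|$. This proves (3).

(2) For $\alpha<d$ the property holds by \eqref{both}. Since $n\geq3$, we have $\beta>0$. So for $\alpha\geq d$ the property would contradict (1) and (3), by Theorem \ref{abfg}(3).
\end{proof}

\begin{example}
Let $\Pi A_r$, $r\geq2$, be the palindromic automorphism group of the free group $F_r$. It is the centralizer in $\Aut(F_r)$ of the involution $\iota$ which inverts the elements of a basis. We have $W_{r+1}=F_r\rtimes\langle\iota\rangle$, and $\Pi A_r$ is the stabilizer of $\iota$ in $\Aut(W_{r+1})$. It maps with kernel of order $2$ onto a subgroup of index $r+1$ in $\Out(W_{r+1})$. By \eqref{Wn}, its only non-zero $\ell^2$-Betti number is
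\[
b^{(2)}_{r-1}(\Pi A_r)=\frac{(r-1)^{r-1}}{2^r\,r!}.
\]
\end{example}

\section{Relation to earlier work and further questions}\label{earlier}

\subsection{Partial bases and free splittings}
In \cite{GGH}, Theorem \ref{abfg}(2) is applied to a complex whose simplices are systems of infinite dihedral free factors of $W_n$. All its stabilizers have the cheap rebuilding property in every degree. However, that complex is a wedge of spheres of dimension $\lfloor n/2\rfloor-1$, and this bounds the range obtained.

The complex $\cS(W_n)$ is contractible, but many of its stabilizers have non-zero $\ell^2$-homology. What makes it usable is that the vanishing ranges of the factors of a stabilizer, added to the dimension of the cell, always reach $n-2$. For the rebuilding property this addition is made possible by the definition of $\nu_R$. We neither use nor prove a product rule for the cheap rebuilding property of arbitrary groups.

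The range $j\leq n-3$ agrees with that of \cite{GGH} for $n=3,4$ and is larger for all $n\geq5$. The first new case is $b_2^{(2)}(\Out(W_5))=0$, with $b_3^{(2)}(\Out(W_5))=9/320$.

\subsection{Euler characteristics and ordinary homology}
Question 4 of \cite{GGH} also asks whether the sign of $\chi(\Out(W_n))$ alternates with $n$. This is contained in \eqref{Wn}, but it already follows from the Euler characteristic formulas of \cite{JMM}. The new content of Theorems \ref{A} and \ref{C} is the determination of the individual degrees.

When all factors are infinite cyclic, $\OC(G)$ is the pure symmetric outer automorphism group of $F_n$, and \eqref{product} gives $P_{\OC(G)}(t)=(n-1)^{n-2}t^{n-2}$. This case is due to McCammond and Meier \cite{McM}, who use the Cohen--Macaulay property of the hypertree poset. There all non-trivial stabilizers are infinite abelian groups, which contribute nothing to the $\ell^2$-homology. For finite factors every stabilizer contributes.

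For ordinary homology, Griffin \cite{Gr} showed that the Fouxe-Rabinovitch group of $G$, which is generated by the conjugations of one factor by elements of another, has the homology of $G^{n-1}$. Formula \eqref{product} is an $\ell^2$-counterpart of his result.

\subsection{Other factors}
We do not know whether \eqref{product} remains true when a factor has $\ell^2$-homology in several degrees. In that case the connecting homomorphisms of the filtration in Section \ref{filtration} no longer vanish for reasons of degree.

We have also not treated decompositions $G_1*\dots*G_n*F_r$ in which the free part may be moved by arbitrary automorphisms. The quotient graphs then contain cycles, and the count of dimensions in Section \ref{induction} no longer reaches the top degree. In particular, the analogous question of Gaboriau and No\^us \cite[Question 1.2]{GN} on $\Out(F_r)$ is not addressed here.

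\end{document}
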